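\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pb}{\overline{\varphi}}
\newcommand{\CC}{\mathcal{C}}

\title{\bf Proof of the Chen-Ma-Su-Wang Conjecture on\\ Average Degrees of Critical Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph $G$ is critical if each of its proper subgraphs has a smaller chromatic index. Let $\chi'(G)$ and $\Delta(G)$ be the chromatic index and the maximum degree of $G$. As a counterpart of Vizing's average degree conjecture for simple graphs, Chen, Ma, Su, and Wang conjectured that a critical multigraph with $\chi'(G)=\Delta(G)+1$ has average degree at least $(2\Delta(G)+2)/3$. They verified this for $\Delta(G)\le 8$ and proved a general bound of the form $(1/2+o(1))\Delta(G)$. We prove the conjecture for every maximum degree; the bound is sharp in each case. It follows that every multigraph satisfies
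\[\chi'(G)\le \max\{\Delta(G),\ \lfloor \tfrac32\, {\rm mad}(G)\rfloor\},\]
where ${\rm mad}(G)$ is the maximum average degree of $G$. This strengthens Shannon's theorem.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite loopless multigraph with maximum degree $\Delta(G)$. Its {\em chromatic index} $\chi'(G)$ is the least number of matchings that partition $E$. Shannon \cite{Sh} proved in 1949 that $\chi'(G)\le\lfloor 3\Delta(G)/2\rfloor$. Much more is now known. With $E(U)$ denoting the set of edges inside $U$, let
\[\Gamma(G)=\max\left\{\frac{2|E(U)|}{|U|-1}:\ U\subseteq V,\ |U|\ge 3\ \text{odd}\right\}\]
be the {\em density} of $G$. Chen, Jing, and Zang \cite{CJZ} proved the Goldberg-Seymour conjecture, which states that $\chi'(G)\le\max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}$; see also \cite{CHYZ}. Thus a multigraph that needs $\Delta(G)+2$ colors has a very dense subgraph. How dense must a multigraph be if it needs only $\Delta(G)+1$ colors?

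The question is best asked for minimal examples. Call $G$ {\em critical} if all its proper subgraphs have a smaller chromatic index, and let $\overline d(G)=2|E|/|V|$ be its average degree. In 1968 Vizing \cite{V} conjectured that a critical simple graph with $\chi'(G)=\Delta(G)+1$ satisfies $\overline d(G)\ge\Delta(G)-1+3/|V|$. Among the results toward this conjecture are the lower bound $(2\Delta(G)+2)/3$ of Woodall \cite{W} and the lower bound $3\Delta(G)/4-O(1)$ of Cao and Chen \cite{CC}.

Multiple edges change the picture. For $\Delta\ge2$, the triangle with edge multiplicities $1$, $1$ and $\Delta-1$ is critical, has chromatic index $\Delta+1$, and has average degree only $(2\Delta+2)/3$. Chen, Ma, Su, and Wang \cite{CMSW} conjectured that no example is sparser.

\begin{conjecture}\label{conj}
Every critical multigraph $G$ with $\chi'(G)=\Delta(G)+1$ satisfies $\overline d(G)\ge(2\Delta(G)+2)/3$.
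\end{conjecture}

They confirmed Conjecture \ref{conj} for $\Delta=\Delta(G)\le 8$, and proved that
\[\overline d(G)\ge\frac{\sqrt{17}-3}{2}(\Delta+1)\ \text{ if }\Delta\le112,\qquad
\overline d(G)\ge\frac{\Delta+\sqrt{2\Delta-1}}{2}\ \text{ if }\Delta\ge113.\]
They also obtained a refinement for small edge multiplicities, in which the coefficient of $\Delta$ is at most $(\sqrt{17}-3)/2\approx0.562$. As far as we know, these are the best bounds to date. Our main result settles the conjecture.

\begin{theorem}\label{main}
Every critical multigraph $G$ with $\chi'(G)\ge\Delta(G)+1$ satisfies $\overline d(G)\ge\frac23\chi'(G)$.
\end{theorem}

Let ${\rm mad}(G)$ be the largest average degree of a subgraph of $G$. If $\chi'(G)>\Delta(G)$, then Theorem \ref{main} applies to a critical subgraph of $G$ with the same chromatic index. This gives the following consequence.

\begin{theorem}\label{mad}
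Every multigraph $G$ satisfies $\chi'(G)\le\max\{\Delta(G),\lfloor\frac32\,{\rm mad}(G)\rfloor\}$.
\end{theorem}

We add three comments on these theorems.

First, since ${\rm mad}(G)\le\Delta(G)$, Theorem \ref{mad} contains Shannon's theorem. Theorem \ref{main} contains Woodall's bound, and the triangles above show that it is sharp for every $\Delta\ge2$.

Second, Goldberg \cite{G} conjectured that $\chi'(G)=\Delta(G)$ whenever $\Gamma(G)\le\Delta(G)-1$. A critical multigraph on at least three vertices has density at least its average degree (if its order is even, delete a vertex of minimum degree). So Theorem \ref{main} gives Goldberg's conclusion whenever $\Gamma(G)<(2\Delta(G)+2)/3$, with no restriction on the order or on the multiplicities.

Third, for $\chi'(G)\ge\Delta(G)+2$, Theorem \ref{main} is an easy consequence of \cite{CJZ}. The new case is $\chi'(G)=\Delta(G)+1$. Here a vertex need not miss any color, and Tashkinov's theorem \cite{T} on elementary trees is no longer valid.

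Our proof carries the central idea of \cite{CJZ} over to this case, although it does not use their theorem. Chen, Jing, and Zang grow a tree from an uncolored edge until it is closed, and then force it to grow further through {\em connecting edges}. They record the colors of these edges, keep them stable under recoloring, and show that the extended tree is still elementary. We do the same with a fan centered at a vertex $x$ of small degree. The part of the missing colors is played by the edges that lead to other vertices of small degree. The idea of treating such edges like missing colors goes back to Woodall \cite{W}, and was adapted to multigraphs in \cite{CMSW}. Our extended fans assign to $x$ a set of edges near it, one for almost every color missing at $x$, so that no edge is assigned to two vertices. A discharging argument then finishes the proof.

Section 2 collects the notation and two known recoloring lemmas. Section 3 defines extended fans, states the two technical theorems, and deduces Theorem \ref{main} from them. Section 4 contains two auxiliary lemmas, and Section 5 proves the technical theorems.

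\section{Preliminaries}

\subsection{Terminology and Notation}

We write $d(v)$ for the degree of $v$, $E(u,v)$ for the set of edges joining $u$ and $v$, and $\mu(u,v)=|E(u,v)|$. All colorings are proper edge-colorings, and $\CC^k(H)$ is the set of colorings of $H$ with colors from $[k]=\{1,\ldots,k\}$. Given a coloring $\varphi$, let $\pb(v)$ be the set of colors {\em missing} at $v$, that is, used on no edge at $v$. A vertex set is {\em elementary} if no color is missing at two of its vertices.

An $(\alpha,\beta)$-{\em chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$, and $P_v(\alpha,\beta)$ is the chain containing $v$. If $v$ misses $\alpha$ or $\beta$, this chain is a path with end $v$. To {\em swap} a chain is to interchange the two colors on it.

From now on $G$ is a critical multigraph with $\chi'(G)=k+1$ and $k\ge\Delta(G)$. Put
\[m=\frac{k+1}{3}\qquad\text{and}\qquad b(v)=k+1-d(v)=3m-d(v).\]
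We have to prove that $\overline d(G)\ge2m$. Under $\varphi\in\CC^k(G-e)$, an end $v$ of $e$ misses $b(v)$ colors, and any other vertex $v$ misses $b(v)-1$ colors.

\subsection{Fans and Short Paths}

The first lemma is the multi-fan theorem; see Theorem 2.1 in Stiebitz et al.\ \cite{SSTF}.

\begin{lemma}\label{fan}
Let $e\in E(x,y)$ and $\varphi\in\CC^k(G-e)$. Let $Z$ be the smallest set of neighbors of $y$ such that $x\in Z$ and every edge at $y$ whose color is missing at a vertex of $Z$ has its other end in $Z$. Then $Z\cup\{y\}$ is elementary.
\end{lemma}

The second lemma will also be applied after some color classes have been deleted, so we work in a more general setting. Let $H$ be a multigraph that has no coloring with colors from a set $K$. Let $e\in E(x,y)$ be an edge of $H$, and let $\varphi$ be a coloring of $H-e$ with colors from $K$ such that $\pb(x)$ and $\pb(y)$ are nonempty. Put $W=\pb(x)\cup\pb(y)$.

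Since $e$ cannot be colored, $\pb(x)\cap\pb(y)=\emptyset$. For the same reason, $x$ and $y$ are the two ends of one $(\beta,\gamma)$-path for all $\beta\in\pb(x)$ and $\gamma\in\pb(y)$. If a vertex $u\notin\{x,y\}$ misses $\beta$ or $\gamma$, then $P_u(\beta,\gamma)$ is disjoint from this path. We call swapping it a $(\beta,\gamma)$-{\em exchange} at $u$. Two facts are immediate.

{\bf (2.1)} An exchange at $u$ recolors no edge incident with $x$ or $y$, and it preserves $|\pb(u)\cap W|$.

{\bf (2.2)} If $u$ misses a color of $W$, then after at most one exchange at $u$ it misses a color of $\pb(y)$. This exchange recolors no edge at $u$ whose color lies in $\pb(x)$.

Part (ii) below is due to Kostochka and Stiebitz (see \cite{SSTF}); we include the short proof.

\begin{lemma}\label{path}
In the above setting, let $u\notin\{x,y\}$.
\begin{itemize}
\item[(i)] If some $f\in E(y,u)$ has $\varphi(f)\in\pb(x)$, then $\pb(u)\cap W=\emptyset$.
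\item[(ii)] If some $g\in E(y,z)$ has $\varphi(g)\in\pb(x)$ and some $f\in E(z,u)$ has $\varphi(f)\in W$, then $|\pb(u)\cap W|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, by (2.2), we may assume that $u$ misses some $\gamma\in\pb(y)$. Then $P_y(\varphi(f),\gamma)$ ends at $u$ instead of $x$.

(ii) Suppose that $u$ misses two colors of $W$, and put $\alpha=\varphi(g)$. It suffices to reach by exchanges a coloring with $\alpha\in\pb(u)$ and $\varphi(f)\in\pb(y)$, for then $P_y(\alpha,\varphi(f))$ ends at $u$.

Suppose first that $\varphi(f)\in\pb(y)$. If $u$ misses $\alpha$, we are done. If $u$ misses some $\gamma\in\pb(y)$, an $(\alpha,\gamma)$-exchange suffices. Otherwise $u$ misses some $\beta\in\pb(x)-\{\alpha\}$, and we make a $(\beta,\varphi(f))$-exchange.

So we may assume that $\varphi(f)\in\pb(x)-\{\alpha\}$. By (2.2) and at most one more exchange, we make $u$ miss $\alpha$ without recoloring $f$. Using a second color of $\pb(u)\cap W$, we make $u$ miss some $\gamma\in\pb(y)$ as well. A $(\varphi(f),\gamma)$-exchange now gives the required coloring.
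\end{proof}

\subsection{Small, Medium and Large Vertices}

A vertex $v$ of $G$ is {\em small} if $d(v)<m$, {\em medium} if $m\le d(v)<2m$, and {\em large} if $d(v)\ge2m$. Small and medium vertices are also called {\em low}. Let $h(v)$ be the number of edges from $v$ to large vertices.

Let $x$ be small, let $e\in E(x,y)$, and let $\varphi\in\CC^k(G-e)$. The $b(x)>2m$ colors missing at $x$ all appear at $y$, so $y$ is large. By integrality, a small vertex has degree at most $k/3$, and a low vertex $u$ has $k-d(u)\ge\lfloor k/3\rfloor\ge d(x)$. Exactly $d(x)-1$ colors appear at $x$, and at least one of them is missing at $y$. Counting gives the next two statements.

{\bf (2.3)} Every low vertex $u\ne x$ misses at least two colors of $\pb(x)\cup\pb(y)$.

{\bf (2.4)} Every small vertex $u\ne x$ has $|\pb(u)\cap\pb(x)|\ge d(x)+1$. If some color appears at both $u$ and $x$, then $|\pb(u)\cap\pb(x)|\ge d(x)+2$.

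From (2.3) and Lemma \ref{path}(i) we obtain a third.

{\bf (2.5)} Every color of $\pb(x)$ appears on an edge from $y$ to a large vertex. In particular, $h(y)\ge b(x)>2m$.

\section{Extended Fans}

Fix a small vertex $x$. A {\em leak} (with respect to $x$) is an edge incident with a small vertex other than $x$. That vertex is the {\em tip} of the leak. The other end $v$ is large, and we speak of a leak {\em at} $v$. For a large vertex $v$, let $\lambda_x(v)$ be the number of leaks at $v$, and put
\[\sigma_x(v)=\mu(x,v)-\lambda_x(v).\]

\begin{definition}\label{def}
Let $e\in E(x,y_0)$ and $\varphi\in\CC^k(G-e)$. An {\em extended fan} with respect to $x$, $e$ and $\varphi$ is a tree $T$ obtained from the edge $e$ by a sequence of steps of the following two kinds. Each step adds a new vertex $v$.
\begin{itemize}
\item {\bf Fan augmentation} (FA). Add an edge of $E(x,v)$ whose color is missing at $y_0$ or is the color of a leak at a vertex of the current tree.
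\item {\bf Connecting extension} (CE). Add an edge $g\in E(y,v)$, where $y$ is $y_0$ or was added by FA, there is a leak at $v$, and $\varphi(g)$ is a color of $\pb(x)$ not used in an earlier CE. We call $g$ a {\em connecting edge} and $\varphi(g)$ a {\em connecting color}.
\end{itemize}
The vertex $y_0$ and the vertices added by FA are {\em primary}; those added by CE are {\em secondary}. A color of $\pb(x)$ that is not a connecting color is {\em free}. We call $T$ {\em closed} if no FA applies to it, and we write $T(v)$ for the tree just after $v$ has been added.
\end{definition}

The first technical theorem says that extended fans are elementary, once leaks are read as missing colors.

\begin{theorem}\label{elem}
The leaks at the vertices of an extended fan have distinct colors, and none of these colors lies in $\pb(x)\cup\pb(y_0)$.
\end{theorem}

We use it to find the edges assigned to $x$.

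\begin{theorem}\label{own}
For every small vertex $x$ there exist an integer $t$ with $0\le t\le d(x)$ and a set $F(x)$ of $b(x)-t$ edges, such that the ends $y,z$ of each edge of $F(x)$ are large and satisfy
\begin{itemize}
\item[(i)] $\sigma_x(y)+\sigma_x(z)>0$; and
\item[(ii)] $h(y)\ge b(x)$, $h(z)\ge b(x)$, and $h(y)+h(z)\ge2b(x)+t$.
\end{itemize}
\end{theorem}

By (i), $x$ sends more edges to $\{y,z\}$ than all other small vertices together. Hence the sets $F(x)$ are pairwise disjoint. We now deduce the main result.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Give each vertex $v$ the charge $d(v)$, and move charge by the following rules.
\begin{itemize}
\item[{\bf R1.}] A medium vertex $x$ receives from each large neighbor $y$ the amount
\[\min\left\{\mu(x,y)\,\frac{m-b(y)}{d(x)-b(y)},\ \ 2m-d(x)\right\}.\]
\item[{\bf R2.}] A small vertex $x$ receives $\mu(x,y)$ from each neighbor $y$.
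\item[{\bf R3.}] A small vertex $x$ receives $1-2m/h(y)$ from each end $y$ of each edge of $F(x)$.
\end{itemize}
In R1 we have $b(y)\le m\le d(x)$. Also $b(y)<d(x)$, because the ends of an uncolored edge miss no common color. So the fraction in R1 lies in $[0,1]$, and R1 and R2 cost at most one unit per edge. It suffices to prove the three statements below.

\medskip
(1) Every small vertex $x$ ends with charge at least $2m$.

Write $b=b(x)$. By Theorem \ref{own}(ii) and convexity, the ends of each edge of $F(x)$ satisfy $1/h(y)+1/h(z)\le1/b+1/(b+t)$. So R3 gives $x$ at least
\[(b-t)\left(2-\frac{2m}{b}-\frac{2m}{b+t}\right)=2b-4m+2t\left(\frac mb+\frac{2m}{b+t}-1\right)\ge2b-4m,\]
where we used $b+t\le b+d(x)=3m$. Together with R2, the final charge is at least $2d(x)+2b-4m=2m$.

\medskip
(2) Every medium vertex $x$ ends with charge at least $2m$.

Write $d=d(x)$ and $q(s)=(m-s)/(d-s)$. As $d\ge m$, the function $q$ is nonincreasing for $s<d$. We may assume that no neighbor gives $2m-d$, so each edge from $x$ to a large vertex $y$ brings $q(b(y))$. Choose a neighbor $y_0$ of $x$ with $b_0=b(y_0)$ maximum. If $b_0\le d/2$, then all neighbors of $x$ are large, and $x$ receives at least $d\,q(d/2)=2m-d$.

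Suppose $b_0>d/2$. Take $e\in E(x,y_0)$ and $\varphi\in\CC^k(G-e)$. There are $b_0$ edges at $x$ with colors in $\pb(y_0)$. If $w$ is the other end of one of them, then $\{x,y_0,w\}$ is elementary by Lemma \ref{fan}, so $b(w)\le d-b_0<m$. These edges therefore bring at least $b_0\,q(d-b_0)=m-d+b_0$, which is enough if $b_0\ge m$. If $b_0<m$, then all neighbors of $x$ are large, and the remaining edges bring at least $(d-b_0)q(b_0)=m-b_0$. This proves (2).

\medskip
(3) Every large vertex $y$ ends with charge at least $2m$.

After R1 and R2 the charge of $y$ is at least $h(y)$. If $h(y)\ge2m$, then R3 takes at most $h(y)(1-2m/h(y))=h(y)-2m$, because the sets $F(x)$ are disjoint. So assume that $h(y)<2m$. By (2.5) and Theorem \ref{own}(ii), only R1 applies to $y$. We may assume that $y$ has a low neighbor; let $x$ be one of minimum degree. Take $e\in E(x,y)$ and $\varphi\in\CC^k(G-e)$, and let $Z$ be as in Lemma \ref{fan}.

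The set $Z-\{x\}$ contains at most one low vertex. Indeed, two such vertices $u,u'$ would give $k\ge b(y)+b(x)+b(u)+b(u')-2>3m-1=k$.

{\bf Case 1.} $Z-\{x\}$ contains no low vertex. Then the $b(x)$ edges at $y$ with colors in $\pb(x)$ lead to large vertices. So at most $d(y)-b(x)=d(x)-b(y)$ edges join $y$ to low vertices. By the choice of $x$, each of them costs at most $(m-b(y))/(d(x)-b(y))$. Hence $y$ loses at most $m-b(y)=d(y)-2m$.

{\bf Case 2.} $Z-\{x\}$ contains a low vertex $u$. The edge $e$ and the $b(x)+b(u)-1$ edges at $y$ with colors in $\pb(x)\cup\pb(u)$ all lead to $Z$. So at most $d(y)-b(x)-b(u)$ edges join $y$ to low vertices other than $x$ and $u$. By R1, the vertices $x$ and $u$ take at most $b(x)-m$ and $b(u)-m$, respectively. Again $y$ loses at most $d(y)-2m$.
\end{proof}

It remains to prove Theorems \ref{elem} and \ref{own}.

\section{Auxiliary Results}

In this section and the next, $x$ is a fixed small vertex. We write $d=d(x)$, $b=b(x)$ and $\sigma=\sigma_x$. Given a coloring and a large vertex $v$, let $C(v)$ be the set of colors that are missing at $v$ or appear on an edge from $v$ to a low vertex other than $x$. The first lemma is in the spirit of the adjacency lemmas in \cite{CMSW,W}.

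\begin{lemma}\label{pair}
Let $e\in E(x,y)$, let $\varphi\in\CC^k(G-e)$, and let $g\in E(y,z)$ have its color in $\pb(x)$. Then $z$ is large, and the sets $\pb(x)$, $C(y)$, $C(z)$ are pairwise disjoint. Moreover, $h(y)\ge b$, $h(z)\ge b$, and
\[h(y)+h(z)\ge2b+d-\mu(x,y)-\mu(x,z).\]
\end{lemma}

\begin{proof}
By (2.5), $z$ is large and $C(y)\cap\pb(x)=\emptyset$. By (2.3) and the two parts of Lemma \ref{path},

(1) $C(z)$ is disjoint from $\pb(x)\cup\pb(y)$.

\noindent Suppose that $c\in C(y)\cap C(z)$. By (1), $c\notin\pb(x)\cup\pb(y)$, so $c$ is the color of an edge $f$ from $y$ to a low vertex $u\ne x$. By (2.2) and (2.3) we may assume that $u$ misses some $\gamma\in\pb(y)$; the exchange affects neither $g$ nor the edges colored $c$. Recolor $f$ with $\gamma$. Now $c\in\pb(y)\cap C(z)$, contrary to (1) for the new coloring.

So the three sets are disjoint, and $|C(y)|+|C(z)|\le d-1$. Every color of $\pb(x)$ joins each of $y$ and $z$ to a large vertex, whence $h(y),h(z)\ge b$. The last inequality follows by adding $h(y)=k+1-|C(y)|-\mu(x,y)$ and $h(z)=k-|C(z)|-\mu(x,z)$.
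\end{proof}

Next we show how to move the uncolored edge along a branch of an extended fan while keeping the rest of the branch stable.

\begin{definition}
Let $e_0,\ldots,e_p$ be distinct edges with $e_i\in E(x,y_i)$, and let $\varphi\in\CC^k(G-e_0)$. For some indices $i$ let an edge $g_i\in E(y_i,z_i)$ be given, and for the others put $z_i=y_i$. These data form a {\em route} to $z_p$ if
\begin{itemize}
\item the edges $g_i$ have distinct colors, all in $\pb(x)$; and
\item for each $i<p$, the color $\varphi(e_{i+1})$ is missing at $y_i$ or is the color of a leak at $z_i$.
\end{itemize}
\end{definition}

Note that $p\le d-1$. A condition on an edge $g_i$ that is not given is regarded as void.

\begin{lemma}\label{route}
Every route has the following properties.
\begin{itemize}
\item[(i)] If $\alpha\in\pb(x)$ is not the color of any $g_i$ with $i<p$, then some coloring in $\CC^k(G-e_p)$ has the same edges of color $\alpha$ as $\varphi$.
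\item[(ii)] No leak at $z_p$ has its color in $\pb(x)\cup\pb(y_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$, statement (i) is trivial, and (ii) follows from Lemma \ref{path} and (2.3). Let $p\ge1$. If $y_0$ misses $\varphi(e_i)$ for some $i\ge2$, then omitting the indices $1,\ldots,i-1$ leaves a shorter route. So we may assume that

(1) $\varphi(e_i)\notin\pb(y_0)$ for all $i\ge2$.

\noindent The induction step rests on the following statement.

(2) Let $\alpha\in\pb(x)$ with $\alpha\ne\varphi(g_0)$. Then there is a coloring in $\CC^k(G-e_1)$ that has the same edges of color $\alpha$ as $\varphi$, and under which the data with indices $1,\ldots,p$ form a route.

To see this, put
\[S=\{\alpha\}\cup\{\varphi(e_i):i\ge2\}\cup\{\varphi(g_i):i\ge1\}.\]
It suffices to color $G-e_1$ without changing the class of any color in $S$. If $\varphi(e_1)\in\pb(y_0)$, move this color from $e_1$ to $e_0$. Otherwise $\varphi(e_1)$ is the color of a leak $f_0$ at $z_0$; let $u_0$ be its tip. Let $H$ arise from $G-e_1$ by deleting all edges with colors in $S$, and let $K=[k]-S$. Then $\varphi$ restricts to a coloring of $H-e_0$ with colors from $K$. The edges $f_0$ and $g_0$ belong to $H$, and their colors are now missing at $x$. By (1), $y_0$ misses a color of $K$.

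The color $\varphi(e_1)$ appears at both $x$ and $u_0$ in $G-e_0$, and $|S\cap\pb(x)|\le p+1\le d$. So, by (2.4), at least two colors of $K$ are missing at both $x$ and $u_0$. By Lemma \ref{path}, $H$ must have a coloring with colors from $K$. Restoring the deleted color classes proves (2).

Statement (i) follows from (2) and the induction hypothesis.

For (ii), suppose that a leak $f$ at $z_p$, with tip $u$, has its color in $\pb(x)\cup\pb(y_0)$. We first arrange that

(3) $\varphi(f)\in\pb(x)$ and $\varphi(f)\ne\varphi(g_0)$.

By (2.4), there are two colors $\theta_1,\theta_2\in\pb(x)\cap\pb(u)$ that appear on none of $g_1,\ldots,g_p$, and we may assume that $\theta_2\ne\varphi(g_0)$. If $\varphi(f)\in\pb(y_0)$, make a $(\theta_2,\varphi(f))$-exchange at $u$. If $\varphi(f)=\varphi(g_0)$, pick $\gamma\in\pb(y_0)$ and make at $u$, in this order, a $(\theta_1,\gamma)$-exchange, a $(\varphi(g_0),\gamma)$-exchange, and a $(\theta_2,\gamma)$-exchange. In both cases $f$ ends with color $\theta_2$.

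These exchanges preserve the route. They recolor no edge at $x$ or $y_0$, by (2.1). They involve no color of $g_1,\ldots,g_p$ and, by (1), no color of $e_2,\ldots,e_p$. If they involve $\varphi(e_1)$, then this color is missing at $y_0$ throughout. So (3) can be achieved.

Now apply (2) with $\alpha=\varphi(f)$. We obtain a shorter route to $z_p$, and the color of $f$ is still missing at $x$. This contradicts the induction hypothesis.
\end{proof}

\section{Elementariness and Its Consequences}

Routes are tied to extended fans by the following observation.

{\bf (5.1)} For every vertex $v\ne x$ of an extended fan $T$, there is a route to $v$ that starts with $e_0=e$, in which the $e_i$ are edges of $T(v)$ and the $g_i$ are connecting edges of $T(v)$. If $v$ is primary, then $v=y_p=z_p$.

This follows by induction along $T$. If $v$ is added by FA with a color missing at $y_0$, use $e$ and the new edge. If $v$ is added by FA with the color of a leak at $v'$, append the new edge to the route to $v'$. If $v$ is added by CE from $y$, take the route to $y$ and let $g_p$ be the new edge.

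\subsection{Proof of Theorem \ref{elem}}

By (5.1) and Lemma \ref{route}(ii), the following holds for all extended fans under all colorings.

(1) No leak at a vertex of an extended fan has its color in $\pb(x)\cup\pb(y_0)$.

Suppose that two leaks at vertices of $T$ have the same color. List the leaks as $f_1,f_2,\ldots$, following the order in which their large ends enter $T$, and let $u_i$ be the tip of $f_i$. Let $f_{n+1}$ be the first leak that repeats a color, say $\varphi(f_{n+1})=\varphi(f_j)=c$ with $j\le n$. Then $u_j\ne u_{n+1}$. We may assume that $f_{n+1}$ is at the last vertex of $T$.

Let $t$ be the number of connecting edges of $T$. Every secondary vertex has a leak, so $t\le n+1$. By (1), the $n$ distinct colors of $f_1,\ldots,f_n$ appear at $x$, so $n\le d-1$.

(2) If $i\le n$ and a free color $\beta$ is missing at $u_i$, then $P_{u_i}(\beta,\varphi(f_i))$ ends at $x$.

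Otherwise this path avoids $x$; swap it. This changes no edge at $x$, no connecting edge, and none of $f_1,\ldots,f_{i-1}$. It does not change $\pb(y_0)$ either, since both colors appear at $y_0$. So $T(v)$ remains an extended fan, where $v$ is the large end of $f_i$. But now $f_i$ has color $\beta\in\pb(x)$, contrary to (1).

(3) We may assume that some free color is missing at both $u_j$ and $u_{n+1}$.

Put $N=\pb(u_j)\cap\pb(u_{n+1})$. Both vertices are small and $c$ appears at both, so $|N|\ge k/3+1\ge d+1$. The number of colors that are neither free nor used on $f_1,\ldots,f_n$ is $t+(d-1-n)\le d$. So, if $N$ contains no free color, it contains $c'=\varphi(f_i)$ for some $i\le n$. Note that $c'\ne c$ and $u_i\notin\{u_j,u_{n+1}\}$.

By (2.4) and $t\le d$, some free color $\beta$ is missing at $u_i$. By (2), the path $P=P_{u_i}(\beta,c')$ has ends $u_i$ and $x$. It contains $f_i$. It avoids $u_j$ and $u_{n+1}$, because they miss $c'$. Swap all $(\beta,c')$-chains other than $P$. The sets $\pb(x)$ and $\pb(y_0)$ are unchanged, and so are the colors on $T$ and on $f_1,\ldots,f_{n+1}$. Now $u_j$ and $u_{n+1}$ both miss $\beta$. This proves (3), and (2) remains valid for the new coloring.

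Let $\beta$ be as in (3). By (2), $P_{u_j}(\beta,c)$ has ends $u_j$ and $x$, and it contains $f_j$. So $P_{u_{n+1}}(\beta,c)$ is disjoint from it. Swapping the latter path changes neither $\pb(x)$, nor $\pb(y_0)$, nor the colors on $T$ and on $f_1,\ldots,f_n$. Hence $T$ remains an extended fan. But $f_{n+1}$ receives the color $\beta\in\pb(x)$, contrary to (1). \qed

\subsection{Proof of Theorem \ref{own}}

Choose a neighbor $y_0$ of $x$ with $\sigma(y_0)$ maximum, an edge $e\in E(x,y_0)$, and a coloring $\varphi\in\CC^k(G-e)$. Call a large vertex $v$ {\em positive} if $\sigma(v)>0$; such a vertex is a neighbor of $x$. We begin with two properties of an extended fan $T$ with respect to $x$, $e$ and $\varphi$.

(1) If $T$ is closed, then $\sum_{v\in V(T)-\{x\}}\sigma(v)\ge2$. In particular, $y_0$ is positive.

Indeed, by Theorem \ref{elem}, the colors of the leaks at vertices of $T$ and any one color of $\pb(y_0)$ are distinct and appear at $x$. As $T$ is closed, the edges at $x$ with these colors lead to vertices of $T$, and so does $e$.

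(2) Let $y$ be a primary vertex and let $\alpha$ be a free color. Then $\alpha$ appears on an edge from $y$ to a large vertex, which we denote by $y^\alpha$. With $z=y^\alpha$, we have $h(y),h(z)\ge b$ and $h(y)+h(z)\ge2b+d-\mu(x,y)-\mu(x,z)$.

Indeed, by (5.1) and Lemma \ref{route}(i), we can move the uncolored edge into $E(x,y)$ without changing the edges of color $\alpha$. Then (2.5) and Lemma \ref{pair} apply.

\medskip
We now grow a particular extended fan, starting from $e$. Its secondary vertices will have $\sigma<0$, so its positive vertices will all be primary.

\medskip
\noindent{\bf Algorithm 5.1}

\noindent{\bf Step 1.} Apply FA until $T$ is closed.

\noindent{\bf Step 2.} Look for a free color $\alpha$ such that $\sigma(y)+\sigma(y^\alpha)\le0$ for every positive vertex $y$ of $T$. If there is none, stop.

\noindent{\bf Step 3.} Among the positive vertices $y$ of $T$ with $y^\alpha\notin V(T)$, choose one with $\sigma(y)$ maximum, preferring $y_0$. Add the edge of color $\alpha$ at $y$ by CE, and return to Step 1.

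\medskip
Step 3 can always be carried out. The vertices $y^\alpha$ are distinct and satisfy $\sigma(y^\alpha)\le-\sigma(y)<0$. So each of them has a leak, and by (1) they do not all lie in $T$.

Let $T$ be the final tree and let $t$ be its number of connecting edges. Every secondary vertex has a leak, so $t\le d$ by Theorem \ref{elem}. For each of the $b-t$ free colors $\alpha$, the stopping rule gives a positive vertex $y$ of $T$ with $\sigma(y)+\sigma(y^\alpha)>0$. Choose one such $y$, and put the edge of color $\alpha$ at $y$ into $F(x)$.

Consider an edge of $F(x)$ with ends $y$ and $z$, and put $r=d-\mu(x,y)-\mu(x,z)$. In view of (2), we only have to prove that $h(y)+h(z)\ge2b+t$, and this holds if $t\le r$. So assume that $t\ge1$.

Let $T'$ be the tree just before the last CE. Let $w=y_0^\alpha$, where $\alpha$ is the first connecting color. By Step 3,

(3) $\sigma(w)\le-\sigma(y_0)$, and $w$ belongs to the tree after the first CE.

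\noindent For $T^*\in\{T',T\}$, let $\nu(T^*)$ be the sum of $|\sigma(v)|$ over the vertices $v\ne x$ of $T^*$ with $\sigma(v)<0$. Both trees are closed, and the positive vertices outside $\{y,z\}$ contribute at most $r$ to the sum in (1). Therefore

(4) $\nu(T^*)+2\le r+\sum\sigma(v)$, where the sum is over the positive vertices $v$ of $T^*$ in $\{y,z\}$.

\medskip
{\bf Case 1.} $t\ge2$.

We show that $t\le r$. By (3), $w\in V(T')$. Suppose first that at most one of $y,z$ is a positive vertex of $T'$. As $T'$ has $t-1$ secondary vertices, $\nu(T')\ge\sigma(y_0)+t-2$. So (4) and the choice of $y_0$ give $t\le r$.

Suppose next that both are positive vertices of $T'$, say with $\sigma(y)\ge\sigma(z)$, and let $\beta$ be the last connecting color. We claim that $T$ has two distinct vertices whose values of $\sigma$ are at most $-\sigma(y)$ and $-\sigma(z)$, respectively. If $y^\beta$ and $z^\beta$ both lie in $T'$, take these two. Otherwise, by Step 3, we can take $w$ and the last secondary vertex. Hence $\nu(T)\ge\sigma(y)+\sigma(z)+t-2$, and (4) again gives $t\le r$.

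\medskip
{\bf Case 2.} $t=1$.

By (2), the only situation to exclude is $r=0$ and $h(y)=h(z)=b$. Then all edges at $x$ lead to $y$ or $z$, and we may assume that $y=y_0$. By (3) and (4), $z$ is positive, so $w\ne z$. Let $f$ be a leak at $w$, and put $c=\varphi(f)$. By Lemma \ref{pair}, $c\notin\pb(x)\cup C(y)$. By (2.5), the $b$ edges from $y$ to large vertices carry the colors of $\pb(x)$. Consequently $c$ appears on an edge of $E(x,y)$.

Every color of $\pb(y)$ appears on an edge of $E(x,z)$. Move one such color to $e$ for a moment and apply (2.5) to $z$. We see that under $\varphi$ the $b$ edges from $z$ to large vertices also carry the colors of $\pb(x)$. Hence $c\in C(z)$.

If $c$ is missing at $z$, pick any $\gamma\in\pb(y)$. Otherwise $c$ appears on an edge from $z$ to a low vertex $u\ne x$. In that case, by (2.2) and (2.3), we may assume that $u$ misses some $\gamma\in\pb(y)$; the exchange affects no edge at $x$ or $y$ and no edge colored $c$. The path $P_y(c,\gamma)$ now has vertex sequence $y,x,z$ or $y,x,z,u$, so it avoids $w$. After swapping it, $f$ still has color $c$, which is now missing at $y$, and $y$ is still joined to $w$ by an edge with its color in $\pb(x)$. This contradicts Lemma \ref{pair}.

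Thus Theorem \ref{own} holds, and the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{CC} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs, {\em J. Combin. Theory Ser. B} {\bf 147} (2021), 299--338.

\bibitem{CHYZ} G. Chen, Y. Hao, X. Yu, and W. Zang, A short proof of the Goldberg-Seymour conjecture, arXiv:2407.09403.

\bibitem{CJZ} G. Chen, G. Jing, and W. Zang, Proof of the Goldberg-Seymour conjecture on edge-colorings of multigraphs, {\em J. Comb. Optim.} {\bf 50} (2025), Article 23.

\bibitem{CMSW} G. Chen, Y. Ma, Y. Su, and S. Wang, Average degrees of edge-$\Delta$-critical multigraphs, arXiv:2606.12271.

\bibitem{G} M. K. Goldberg, Edge-coloring of multigraphs: recoloring technique, {\em J. Graph Theory} {\bf 8} (1984), 123--137.

\bibitem{Sh} C. E. Shannon, A theorem on coloring the lines of a network, {\em J. Math. Physics} {\bf 28} (1949), 148--151.

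\bibitem{SSTF} M. Stiebitz, D. Scheide, B. Toft, and L. M. Favrholdt, {\em Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{T} V. A. Tashkinov, On an algorithm for the edge coloring of multigraphs (in Russian), {\em Diskretn. Anal. Issled. Oper. Ser. 1} {\bf 7} (2000), 72--85.

\bibitem{V} V. G. Vizing, Some unsolved problems in graph theory, {\em Russian Math. Surveys} {\bf 23} (1968), 125--141.

\bibitem{W} D. R. Woodall, The average degree of an edge-chromatic critical graph II, {\em J. Graph Theory} {\bf 56} (2007), 194--218.

\end{thebibliography}

\end{document}
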